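# A short proof of the Pakhomov–Visser theorem on Krajewski's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov and Visser proved that a recursively enumerable theory $U$ that is not finitely axiomatizable has no minimal finite extension in a language with a new relation symbol of arity at least two. This holds even when extensions are compared by interpretations with parameters that fix the symbols of $U$. We prove the full theorem by a single reduction from finite satisfiability, which shows that the set of finite extensions of $U$ is not recursively enumerable. The proof uses no fixed point lemma, no bounded arithmetic and no weak set theory. The two classical lemmas it needs are proved in full.

## 1. The theorem

We work in first-order logic with identity. "Countable" includes finite, and "r.e." means recursively enumerable. Fix disjoint finite relational signatures $\Sigma$ and $\Theta$, where $\Theta$ contains a symbol of arity at least 2. For a $\Sigma$-theory $U$, put
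$$\operatorname{Ext}(U)=\{\gamma:\ \gamma\text{ is a }(\Sigma\cup\Theta)\text{-sentence and }\gamma\vdash U\}.$$

A *translation* $\tau$ replaces each symbol $Q(\vec x)$ of $\Theta$ by a $(\Sigma\cup\Theta)$-formula $\tau_Q(\vec x,\vec w)$, where $\vec w$ is a tuple of parameters. It leaves $\Sigma$, identity and the quantifiers unchanged. We write $\gamma\blacktriangleright\alpha$, and say that $\gamma$ *interprets* $\alpha$, if $\gamma\vdash\exists\vec w\,\alpha^\tau$ for some $\tau$. (The definition in [PV] asks that $\alpha^\tau$ provably hold on a provably nonempty definable set of parameters. This is equivalent: let $\alpha^\tau$ itself define that set.)

**Theorem 1** (Pakhomov–Visser). *Let $U$ be r.e. and not finitely axiomatizable. For every $\alpha\in\operatorname{Ext}(U)$ there is $\beta\in\operatorname{Ext}(U)$ such that $\alpha\vdash\beta$ and $\beta$ does not interpret $\alpha$.*

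Thus $\beta$ lies strictly below $\alpha$ under interpretability, which is the main theorem of [PV, Theorem 4.1]. The same $\beta$ lies strictly below $\alpha$ under parameter-free interpretability and under provability. Since $\alpha\vdash\beta\vdash U$, it is conservative or model-conservative over $U$ whenever $\alpha$ is. So Theorem 1 includes all nine variants in [PV, Theorem A.1].

A theory with a finite conservative extension is automatically r.e. Hence Theorem 1 also gives the negative answer to Krajewski's question whether such an extension can be minimal [PV, Corollary 4.2].

### Previous work

The only earlier proof of the general theorem that I know is that of [PV]. It consists of two separate self-referential arguments. One uses a satisfaction predicate over an interpretation of $\mathsf S^1_2$ in adjunctive set theory. The other uses a purpose-built "tiny set theory".

Visser [V] adapted the method to definitions of truth. Gruza and Łełyk [GL] showed, again by the fixed point lemma, that the definitions of truth for arithmetic do not form a $\Sigma_2$ set, and deduced that none is minimal.

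One special case is much older. It follows from Trakhtenbrot's theorem that there is no weakest axiom of infinity; see Church [C, §57], who credits Mostowski and Trakhtenbrot. Shavrukov [S] observed that the argument also works for interpretability, since that relation is r.e.

### What is new

We extend the argument for axioms of infinity to every r.e. theory, by proving the following statement. I have not found it in the literature.

**Theorem 2.** *An r.e. theory $U$ is finitely axiomatizable if and only if $\operatorname{Ext}(U)$ is r.e.*

The new step is to let the size of an auxiliary relation $E$ control how much of $U$ must hold, through the axioms

> if $E$ contains at least $m$ pairs, then the first $m$ axioms of $U$ hold.

These axioms depend only on $U$, so they need to be compressed into one sentence only once. That sentence knows nothing about $\alpha$, proofs or interpretations.

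Besides the completeness and Löwenheim–Skolem theorems and basic recursion theory, we use one textbook result. A short proof of it is included in the appendix.

**Trakhtenbrot's theorem** ([T]; see [L, Theorem 9.2]). *The set of sentences in one binary relation symbol that have no finite model is not r.e.*

## 2. Two classical lemmas

The first lemma is due to Kleene [K] and to Craig and Vaught [CV]. We give the usual argument by Tarski's clauses. Recursion equations and McCarthy's two array axioms take the place of a theory of syntax and sequences.

**Lemma 3.** *Let $V$ be a nonempty r.e. set of sentences in a finite relational signature $L$. There is a sentence $\kappa$, in a finite signature extending $L$, such that $\kappa\vdash V$ and every countably infinite model of $V$ expands to a model of $\kappa$.*

*Proof.* Write $L$-formulas using the variables $v_0,v_1,\dots$, the connective "nand" (written $\mid$) and $\exists$. List them as $\psi_0,\psi_1,\dots$ in the order of a standard Gödel numbering. There are primitive recursive functions $\mathrm{at}_P$ (for $P\in L\cup\{=\}$), $\mathrm{nand}$ and $\mathrm{ex}$ such that
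$$\psi_{\mathrm{at}_P(i_1,\dots,i_r)}=P(v_{i_1},\dots,v_{i_r}),\qquad \psi_{\mathrm{nand}(m,n)}=(\psi_m\mid\psi_n),\qquad \psi_{\mathrm{ex}(i,n)}=\exists v_i\,\psi_n .$$
Every nonempty r.e. set is the range of a primitive recursive function. So $V=\{\psi_{\mathrm{ax}(n)}:n\in\mathbb N\}$ for some primitive recursive function $\mathrm{ax}$.

Add symbols for $0$, the successor $S$, these functions, and the finitely many functions used in their primitive recursive definitions. Also add function symbols $\mathrm{get}$ and $\mathrm{put}$ and a relation symbol $\mathrm{Sat}$. Let $\kappa$ be the conjunction of the universal closures of the following formulas.

- **(K1)** $Sx\ne0$, $\ Sx=Sy\to x=y$, and the defining equations of the primitive recursive functions.
- **(K2)** $\mathrm{get}(\mathrm{put}(s,i,a),i)=a$, and $\ j\ne i\to\mathrm{get}(\mathrm{put}(s,i,a),j)=\mathrm{get}(s,j)$.
- **(K3)** Tarski's clauses:
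$$\begin{aligned}
\mathrm{Sat}(\mathrm{at}_P(i_1,\dots,i_r),s)&\leftrightarrow P(\mathrm{get}(s,i_1),\dots,\mathrm{get}(s,i_r)),\\
\mathrm{Sat}(\mathrm{nand}(x,y),s)&\leftrightarrow\neg(\mathrm{Sat}(x,s)\wedge\mathrm{Sat}(y,s)),\\
\mathrm{Sat}(\mathrm{ex}(i,x),s)&\leftrightarrow\exists a\ \mathrm{Sat}(x,\mathrm{put}(s,i,a)).
\end{aligned}$$
- **(K4)** $\mathrm{Sat}(\mathrm{ax}(x),s)$.

Let $N\models\kappa$, and write $\bar n$ for the value of $S^n0$ in $N$. By (K1), the elements $\bar n$ are distinct, and the primitive recursive functions take their correct values on them. Each $s\in N$ determines an assignment $\hat s:v_i\mapsto\mathrm{get}(s,\bar i)$. By (K2), the assignment determined by $\mathrm{put}(s,\bar i,a)$ is $\hat s$ with $v_i$ reset to $a$. Induction on formulas, using (K3), now gives
$$N\models\mathrm{Sat}(\bar n,s)\iff N\models\psi_n[\hat s]\qquad\text{for all }s\in N.$$
So $N\models V$ by (K4).

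Conversely, let $M$ be a model of $V$ with universe $\mathbb N$. Give the symbols in (K1) their standard meanings. Let $\mathrm{get}(s,i)$ be the exponent of the $i$-th prime in $s+1$, and let $\mathrm{put}(s,i,a)$ change that exponent to $a$. Let $\mathrm{Sat}(n,s)$ mean $M\models\psi_n[\hat s]$. Then (K1)–(K4) hold. ∎

The second lemma says that one new binary relation is enough. Such reductions go back to Kalmár and Tarski. As in [PV], we use loops to store information alongside a membership relation.

**Lemma 4.** *Let $\Lambda$ be a finite signature disjoint from $\Sigma$, and let $R$ be a new binary relation symbol. From a $(\Sigma\cup\Lambda)$-sentence $\theta$ one can compute a $(\Sigma\cup\{R\})$-sentence $\theta^\circ$ such that, for every $\Sigma$-structure $M$:*

- *(a) if $M$ expands to a model of $\theta^\circ$, then it expands to a model of $\theta$;*
- *(b) the converse holds if $M$ is countably infinite.*

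*Proof.* Replace functions and constants by their graphs, and add to $\theta$ the statement that these are graphs. So we may assume that $\Lambda$ consists of relation symbols $P_1,\dots,P_l$.

Let $t_i(z,\vec x)$ be the usual bounded set-theoretic formula for "$z$ is the tuple $\langle i,\vec x\rangle$", with each $u\in v$ written as $uRv\wedge u\ne v$. Obtain $\theta^\circ$ from $\theta$ by replacing each $P_i(\vec x)$ by
$$\exists z\,(zRz\wedge t_i(z,\vec x)).$$
In any model of $\theta^\circ$ these formulas define relations that satisfy $\theta$. This proves (a).

For (b), suppose $(M,P_1,\dots,P_l)\models\theta$. Identify the universe of $M$ with the set $\mathrm{HF}$ of hereditarily finite sets, and put
$$X=\{\langle i,\vec a\rangle:1\le i\le l,\ \vec a\in P_i\},\qquad uRv\iff u\in v\ \text{ or }\ u=v\in X.$$
Off the diagonal $R$ is membership, and its loops mark exactly $X$. So the formula that replaces $P_i$ defines $P_i$, and $(M,R)\models\theta^\circ$. ∎

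## 3. The proof

### Proof of Theorem 2

If a sentence $A$ axiomatizes $U$, then $\operatorname{Ext}(U)=\{\gamma:\gamma\vdash A\}$ is r.e. Now suppose that $U$ is not finitely axiomatizable. Let $A_n$ be the conjunction of the first $n$ axioms in an effective enumeration of $U$.

**Step 1: countermodels.** For each $n$ there is a countable $\Sigma$-structure $M_n$ with
$$M_n\models A_n,\qquad M_n\not\models U,\qquad |M_n|\ge n.$$
Indeed, up to isomorphism only finitely many $\Sigma$-structures have fewer than $n$ elements. Take $m\ge n$ so large that each of them that fails $U$ already fails $A_m$. Since $A_m\nvdash U$, some countable model of $A_m$ fails $U$, and any such model will do.

Choose $M_n$ infinite whenever possible.

**Step 2: one fixed sentence.** Let $E$ be a new binary relation symbol. There is a sentence $\kappa$, in a finite signature containing $\Sigma\cup\{E\}$, with two properties:

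1. Every model of $\kappa$ in which $E$ is infinite satisfies $U$.
2. For all large $n$ and every $E\subseteq M_n^2$ with $|E|\le n$, the structure $(M_n,E)$ expands to a model of $\kappa$.

If some $M_k$ is finite, take $\kappa=A_k$. By the choice of $M_k$ and Löwenheim–Skolem, every infinite model of $A_k$ satisfies $U$, which gives (1). Property (2) holds for $n\ge k$.

If every $M_n$ is infinite, take the sentence $\kappa$ that Lemma 3 provides for
$$V=\{\text{“}E\text{ contains at least }m\text{ pairs”}\to A_m\ :\ m\in\mathbb N\}.$$
Then (1) holds because $\kappa\vdash V$. Property (2) holds because $|E|\le n$ and $M_n\models A_n$ imply $(M_n,E)\models V$.

**Step 3: the reduction.** For a sentence $\varphi$ in the signature $\{E\}$, let $\varphi^*$ be the sentence

> for some $w$, the set $\{x:xEw\}$ is nonempty, and $\varphi$ holds with its quantifiers restricted to this set.

We claim that
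$$\kappa\wedge\varphi^*\vdash U\iff\varphi\text{ has no finite model.}\tag{$*$}$$

If $\varphi$ has no finite model, then $E$ is infinite in every model of $\varphi^*$, and (1) applies.

Suppose instead that $\varphi$ has a finite model $(D,E_0)$. Take $n$ large. We may assume that $D$ is a proper subset of $M_n$. Pick $w\in M_n\setminus D$ and put $E=E_0\cup(D\times\{w\})$. Then $(M_n,E)\models\varphi^*$ and $|E|=|E_0|+|D|\le n$. By (2), $M_n$ expands to a model of $\kappa\wedge\varphi^*$. Since $M_n\not\models U$, this proves $(*)$.

**Step 4: the signature.** If $\kappa=A_k$, then $\kappa\wedge\varphi^*$ has just one symbol outside $\Sigma$, namely $E$, which we rename $R$. Otherwise, replace $\kappa\wedge\varphi^*$ by $(\kappa\wedge\varphi^*)^\circ$. This preserves $(*)$: use Lemma 4(a) when $\varphi$ has no finite model, and apply Lemma 4(b) to the countably infinite $M_n$ when it has one.

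Finally, pick $Q\in\Theta$ of arity at least 2 and replace $xRy$ by $Q(x,y,\dots,y)$. This does not change which $\Sigma$-structures expand to a model of the sentence.

We have computed from $\varphi$ a sentence that belongs to $\operatorname{Ext}(U)$ exactly when $\varphi$ has no finite model. By Trakhtenbrot's theorem, $\operatorname{Ext}(U)$ is not r.e. ∎

### Proof of Theorem 1

The set $I=\{\gamma:\gamma\blacktriangleright\alpha\}$ is r.e., since we can search through all translations and proofs. If $\gamma\in I$, then every model of $\gamma$ has the same $\Sigma$-reduct as some model of $\alpha$, and so satisfies $U$. Hence $I\subseteq\operatorname{Ext}(U)$.

By Theorem 2 the inclusion is proper. Choose $\gamma\in\operatorname{Ext}(U)\setminus I$ and put $\beta=\alpha\vee\gamma$. Then $\alpha\vdash\beta\vdash U$. If $\beta$ interpreted $\alpha$, then so would $\gamma$, because $\gamma\vdash\beta$. ∎

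The same argument shows more. Given any r.e. subset of $\operatorname{Ext}(U)$, some $\gamma\in\operatorname{Ext}(U)$ interprets none of its members.

## 4. Comparison with the original proof

From [PV] we keep the satisfaction predicate, the final disjunction $\alpha\vee\gamma$, and the distinction according to whether finitely many axioms of $U$ suffice on infinite structures. In [PV] that distinction leads to two different proofs. Here it only selects $\kappa$ and determines whether Lemma 4 is needed. The remaining machinery is replaced as follows.

| In [PV] | Here |
|---|---|
| Two Gödel fixed points, each speaking about the interpretability of $\alpha$ | The single equivalence $(*)$, which does not mention $\alpha$ |
| An interpretation of $\mathsf S^1_2$ in adjunctive set theory, with syntax and assignments developed inside it; Craig's trick | The axioms (K1) and (K2) |
| The theories $\mathsf{TiS}$ and $\mathsf{TiS}^\star$, an analysis of their finite models, and a translation of arithmetic through $\mathsf{KPU}$ | Trakhtenbrot's theorem in its textbook form |
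| An explicit interpretation with parameters, combined with interpretations for the small finite models | Placing a finite relation on $M_n$ |

The two classical ingredients that remain are special cases of the results. For $\alpha=\bot$ and complete $U$, Theorem 1 is Kleene's theorem that $U$ has a finite conservative extension. For the theory of infinite sets and $\Theta=\{R\}$, Theorem 2 is Trakhtenbrot's theorem.

## Appendix: Trakhtenbrot's theorem

We include a standard proof, to show that citing this theorem conceals no substantial work.

A two-counter machine has finitely many states. Each non-halting state $q$ carries one of two instructions for one of the counters:

- add 1 and go to $q'$;
- if the counter is 0, go to $q'$, and otherwise subtract 1 and go to $q''$.

It is undecidable whether the run from the configuration $(q_0,0,0)$ halts [M, Chapter 14]. So it is also undecidable whether the counters stay bounded: an unbounded run does not halt, and a bounded run can be followed until it halts or repeats a configuration.

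Given a machine, take binary relation symbols $S$ and $C_q$, one $C_q$ for each state $q$. Let $\theta$ say that for some element $o$ the following hold, universally closed in the other variables:

- $S$ is the graph of a partial injection whose range omits $o$, and $C_{q_0}(o,o)$.
- If $q$ increments the first counter: $C_q(x,y)\to\exists x'\,(S(x,x')\wedge C_{q'}(x',y))$.
- If $q$ tests the first counter: $C_q(o,y)\to C_{q'}(o,y)$ and $C_q(x,y)\wedge S(x',x)\to C_{q''}(x',y)$.
- The symmetric clauses for the second counter.

Consider any model of $\theta$. By induction along the run, if $(q,a,b)$ is reached, then $S^ao$ and $S^bo$ are defined and $C_q(S^ao,S^bo)$ holds. The defined iterates $S^ao$ are distinct. So if the run is unbounded, $\theta$ has no finite model. By Lemma 4(a) with $\Sigma=\emptyset$, neither has $\theta^\circ$.

Suppose the counters are bounded by $m$. Let $S$ be the successor relation on $\{0,\dots,m\}$, and let $C_q$ be the set of counter pairs reached in state $q$. These relations satisfy $\theta$ on any set that includes $\{0,\dots,m\}$. The set $X$ in the proof of Lemma 4 is now finite, so some finite transitive set $T$ includes $X\cup\{0,\dots,m\}$. Bounded formulas are absolute for transitive sets, so that proof works with $T$ in place of $\mathrm{HF}$. It gives a finite model of $\theta^\circ$.

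The sentence $\theta^\circ$ is computable from the machine. Hence finite satisfiability for one binary relation symbol is undecidable. Since it is r.e., its complement is not. ∎
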